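\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oprod}[1]{\overset{\longleftarrow}{\underset{#1}{\prod}}}
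\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Orthogonal Bases in Kac--Moody Type]
{Orthogonal Bases for Two-Parameter Quantum Groups of Kac--Moody Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two halves of the quantum group $U_{r,s}(\fg)$ have dual PBW bases for every symmetrizable
Kac--Moody algebra $\fg$, provided $r/s$ is not a root of unity. This extends the finite type theorem of
Martin--Tsymbaliuk and factors the reduced $R$-matrix into deformed exponentials, one for each positive root
counted with multiplicity. For transcendental $r/s$, the root vectors are canonically attached to dominant Lyndon words,
and the real ones are proportional to twists of dual canonical basis vectors.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{sec:intro}

\subsection{Summary}
\

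Let $\fg$ be a symmetrizable Kac--Moody algebra, with simple roots $\{\alpha_i\}_{i\in I}$ and positive roots $\Phi^+$, so that
\[
  \fg=\fn^-\oplus\mathfrak{h}\oplus\fn^+ \qquad\mathrm{with}\qquad \fn^\pm=\bigoplus_{\gamma\in\Phi^+}\fg_{\pm\gamma}.
\]
When $\fg$ is finite dimensional, Lusztig's braid group action deforms each root space to a root vector of $U_q(\fg)$.
The ordered products of these vectors form bases of $U_q(\fn^\pm)$ which are orthogonal for the Hopf pairing, and this is
the source of the product formula for the universal $R$-matrix. In general, the braid group does not reach the imaginary
roots. For affine $\fg$, the missing vectors come from the loop structure, see~\cite{KT,B,D,G,I}. For indefinite $\fg$ there is no
such structure, and even the multiplicities $\dim\fg_\gamma$ are poorly understood.

Lyndon words offer another route. By the work of Lalonde--Ram, Kharchenko, and Rosso~\cite{LR,Kh,Ro}, the iterated
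$q$-commutators attached to \emph{dominant Lyndon words} generate a PBW basis in any type. Its orthogonality has been
established for finite root systems: see Leclerc~\cite{L} for $U_q(\fg)$, Clark--Hill--Wang~\cite{CHW} for the super case,
and Angiono~\cite{A} for Nichols algebras of diagonal type.\footnote{We know the unpublished preprint~\cite{Ro} only through the accounts in~\cite{L,A}.}
For the two-parameter quantum groups $U_{r,s}(\fg)$, Martin and Tsymbaliuk~\cite[Theorems 7.1--7.2]{MT2} proved
orthogonality and found the pairing constants in classical types, as needed for the $R$-matrices of~\cite{MT1}.
In~\cite[\S4]{MT3}, they reached all finite types by twisting the one-parameter results of~\cite{L,BKM}.

These theorems cannot be carried over verbatim, since the iterated commutators fail to be orthogonal already in type
$A_2^{(1)}$ (Example~\ref{ex:affine}). The purpose of this note is to show that they can always be corrected.
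Fix any order on $I$, let $\cL^+$ be the lexicographically ordered set of dominant Lyndon words, and put
\[
  (m)_z!=\prod_{k=1}^m(1+z+\dots+z^{k-1}),\qquad z_\gamma=(r/s)^{(\gamma,\gamma)/2}.
\]
The ground field has characteristic zero. The core of our first main result, Theorem~\ref{thm:main-1}, reads:

\begin{theorem*}
Let $\fg$ be any symmetrizable Kac--Moody algebra, and let $r/s$ be transcendental over $\BQ$. There are canonical
elements $e_\ell\in U^+_{r,s}$ and $f_\ell\in U^-_{r,s}$ of degrees $\pm|\ell|$, $\ell\in\cL^+$, whose ordered products are bases of
$U^\pm_{r,s}$ satisfying
\[
  \Bigg(\oprod{\ell\in\cL^+}f_\ell^{n_\ell},\oprod{\ell\in\cL^+}e_\ell^{m_\ell}\Bigg)_H=
  \prod_{\ell\in\cL^+}\delta_{n_\ell,m_\ell}\,(m_\ell)_{z_{|\ell|}}!\,(f_\ell,e_\ell)_H^{m_\ell}.
\]
Exactly $\dim\fg_\gamma$ of the words $\ell\in\cL^+$ have degree $\gamma$.
\end{theorem*}

In finite type, these are the bases of~\cite{MT2,MT3}, see Remark~\ref{rem:finite}. In all types, the root vectors obey
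commutation relations of Levendorskii--Soibelman form, which also compute them recursively. Our second main result,
Theorem~\ref{thm:main-2}, expresses $(f_\ell,e_\ell)_H$ for every real root through a single coefficient in the canonical basis.
For imaginary roots we only have the recursion. No product formula in quantum integers is possible there: the factor
$2r^2+3rs+2s^2$ occurs in a hyperbolic algebra of rank two (Example~\ref{ex:hyperbolic}).

The same example shows that the Lyndon construction breaks down at certain algebraic values of $r/s$. Our third main
result, Theorem~\ref{thm:main-3}, uses a different construction to produce orthogonal PBW bases whenever $r/s$ is not a root of unity.
That condition is also necessary. As a consequence, the reduced $R$-matrix is an ordered product of deformed exponentials
(Corollary~\ref{cor:R-matrix}). To the best of our knowledge, orthogonal PBW bases and this product formula are new
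in indefinite type, even for the one-parameter algebras $U_q(\fg)$.

The proofs go as follows. The twist used in~\cite{MT3} replaces the Hopf pairing by Lusztig's symmetric form,
which has no isotropic vectors over $\BQ(q)$. We may therefore orthogonalize the monomials in lexicographic order.
The key point is that the resulting basis is multiplicative along the Lyndon factorization. This rests on the leading words of
shuffle products, as in~\cite{L,CHW}, but it needs no convexity of the root system. The coproduct formula for root vectors,
an input in~\cite{CHW,MT2}, becomes a consequence. For algebraic $r/s$, we start instead from a factorization by slopes, modeled
on Negu\c{t}'s~\cite{N} and parallel to the cuspidal decomposition of Tingley--Webster~\cite{TW}. It leaves one large factor
on each imaginary ray, and we break these factors up by regrading them and iterating.

\subsection{Outline}
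\

\noindent
The note is organized in the following way:
\begin{itemize}[leftmargin=0.5cm]
\item In Section~\ref{sec:notation}, we fix conventions for $U_{r,s}(\fg)$, its Hopf pairing, and Lyndon words.
\item In Section~\ref{sec:forms}, we compare the Hopf pairing with Lusztig's form, see Proposition~\ref{prop:twist}.
\item In Section~\ref{sec:bases}, we build the orthogonal basis and prove that it is multiplicative and convex, see Theorem~\ref{thm:multiplicative} and Proposition~\ref{prop:LS}.
\item In Section~\ref{sec:root}, we identify the real root vectors, see Theorem~\ref{thm:real}, and compute two imaginary examples.
\item In Section~\ref{sec:main}, we return to $U_{r,s}(\fg)$ and deduce Theorems~\ref{thm:main-1},~\ref{thm:main-2}, and~\ref{thm:main-3}.
\item In Appendix~\ref{sec:app}, we treat all parameters that are not roots of unity, see Theorem~\ref{thm:all-q}.
\end{itemize}


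\section{Notations and Definitions}\label{sec:notation}

In this Section, we set up the algebras, with the conventions of~\cite{MT2}, and list the facts on words that we use.

\subsection{Two-parameter quantum groups}
\

Let $(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\fg$, with $I$ finite, and let $d_i$ be positive integers with
$d_ia_{ij}=d_ja_{ji}$. The root lattice $Q$ carries the symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. We write $Q^+$ for
its positive cone, $\hgt$ for the height, and $|x|$ for the degree of a homogeneous element. Fix any bilinear form
$\langle\cdot,\cdot\rangle\colon Q\times Q\to\BZ$ with $\langle\lambda,\mu\rangle+\langle\mu,\lambda\rangle=(\lambda,\mu)$.
The Ringel form of~\cite{MT2} is one choice.

Let $\BK$ be a field of characteristic zero, and let $r,s\in\BK^\times$ be such that $r/s$ is not a root of unity. Set
\[
  \chi(\lambda,\mu)=r^{\langle\lambda,\mu\rangle}s^{-\langle\mu,\lambda\rangle},\qquad
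  r_\gamma=r^{(\gamma,\gamma)/2},\qquad s_\gamma=s^{(\gamma,\gamma)/2},\qquad r_i=r^{d_i},\qquad s_i=s^{d_i}.
\]
The binomial coefficients $\qbinom{m}{k}_{r,s}$ are formed from the numbers $[m]_{r,s}=(r^m-s^m)/(r-s)$.

\begin{definition}
The $\BK$-algebra $U_{r,s}(\fg)$ is generated by $e_i,f_i$ and commuting invertible elements $\omega_i,\omega_i'$, $i\in I$, subject to
\begin{gather*}
  \omega_ie_j=\chi(\alpha_j,\alpha_i)e_j\omega_i,\qquad \omega_if_j=\chi(\alpha_j,\alpha_i)^{-1}f_j\omega_i,\\
  \omega_i'e_j=\chi(\alpha_i,\alpha_j)^{-1}e_j\omega_i',\qquad \omega_i'f_j=\chi(\alpha_i,\alpha_j)f_j\omega_i',\qquad
  [e_i,f_j]=\delta_{ij}\frac{\omega_i-\omega_i'}{r_i-s_i},
\end{gather*}
and, for $i\ne j$ and $n=1-a_{ij}$, to the Serre relations
\[
  \sum_{k=0}^n C_k\,e_i^{n-k}e_je_i^k=0=\sum_{k=0}^n C_k\,f_i^kf_jf_i^{n-k},\qquad
  C_k=(-1)^k\qbinom{n}{k}_{r_i,s_i}(r_is_i)^{\frac12k(k-1)}(rs)^{k\langle\alpha_j,\alpha_i\rangle}.
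\]
\end{definition}

This is a $Q$-graded Hopf algebra, in which $\omega_i,\omega_i'$ are group-like and
\[
  \Delta(e_i)=e_i\otimes1+\omega_i\otimes e_i,\qquad \Delta(f_i)=1\otimes f_i+f_i\otimes\omega_i'.
\]
The elements $\omega_\mu,\omega'_\mu$ for $\mu\in Q$ are defined multiplicatively. The subalgebras $U^+_{r,s}$, $U^-_{r,s}$,
$U^\ge_{r,s}$, $U^\le_{r,s}$ are generated by $\{e_i\}$, $\{f_i\}$, $\{e_i,\omega_i^{\pm1}\}$, $\{f_i,(\omega_i')^{\pm1}\}$, respectively.

\subsection{Hopf pairing}
\

The Drinfeld double description of $U_{r,s}(\fg)$ does not depend on the type of $\fg$, see~\cite{PHR,H}.
It provides a bilinear pairing $(\cdot,\cdot)_H\colon U^\le_{r,s}\times U^\ge_{r,s}\to\BK$ of degree zero, determined by
\begin{gather*}
  (yy',x)_H=(y\otimes y',\Delta(x))_H,\qquad (y,xx')_H=(\Delta(y),x'\otimes x)_H,\\
  (f_i,e_j)_H=\frac{\delta_{ij}}{s_i-r_i},\qquad (\omega'_\lambda,\omega_\mu)_H=\chi(\lambda,\mu).
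\end{gather*}
In Sweedler's notation, all $y\in U^\le_{r,s}$ and $x\in U^\ge_{r,s}$ satisfy
\begin{equation}\label{eq:double}
  \sum(y_{(1)},x_{(1)})_H\,y_{(2)}x_{(2)}=\sum(y_{(2)},x_{(2)})_H\,x_{(1)}y_{(1)}.
\end{equation}
We also have $(y\omega'_\mu,x)_H=(y,x\omega_\mu)_H=(y,x)_H$ for $y\in U^-_{r,s}$ and $x\in U^+_{r,s}$.

\subsection{Lyndon words}
\

Fix a total order on $I$. Let $\cW$ be the set of words in $I$, ordered lexicographically, a word being larger than its proper
prefixes. For $w=[i_1\dots i_d]$, we put
\[
  |w|=\alpha_{i_1}+\dots+\alpha_{i_d},\qquad e(w)=e_{i_1}\cdots e_{i_d},\qquad f(w)=f_{i_1}\cdots f_{i_d}.
\]
A nonempty word is \textbf{Lyndon} if all its proper suffixes are larger than it, and $\cL$ is the set of such words.
Every word has a unique \textbf{canonical factorization} $w=\ell_1\cdots\ell_k$ with $\ell_1\ge\dots\ge\ell_k$ in $\cL$.
We call the $\ell_j$ the \textbf{Lyndon factors} of $w$. Parts (1)--(2) below are recalled in~\cite[\S2]{ET}, and part (3) is
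Radford's theorem~\cite[Theorem 6.1]{Re}.

\begin{lemma}\label{lem:words}
(1) If $a<b$ are Lyndon, then $ab$ is Lyndon and $ab<ba$. Every Lyndon word of length at least two has this form.

\noindent
(2) If $m\in\cL$ and $w$ has first Lyndon factor $\ell_1$, then $w<m$ if and only if $\ell_1<m$.

\noindent
(3) Let $w=\ell_1\cdots\ell_k$ be a canonical factorization whose distinct factors have multiplicities $m_1,\dots,m_h$.
The classical shuffle product of $\ell_1,\dots,\ell_k$ equals $m_1!\cdots m_h!\,w$ plus a sum of words smaller than $w$.
\end{lemma}


\section{Bilinear Forms}\label{sec:forms}

In this Section, we trade the Hopf pairing for a symmetric form on a single algebra.

\subsection{Lusztig's form}
\

Let $q$ be a nonzero element of a field of characteristic zero, not a root of unity, and let $q_i=q^{d_i}$.
Let $\ff$ be the $Q^+$-graded algebra over this field with generators $\theta_i$ and relations
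\[
  \sum_{k=0}^{n}(-1)^k\qbinom{n}{k}_{q_i,q_i^{-1}}\theta_i^{n-k}\theta_j\theta_i^k=0\qquad (i\ne j,\ n=1-a_{ij}).
\]
Give $\ff\otimes\ff$ the product $(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$. By~\cite[Chapter 1]{Lu1}, there is a
coassociative algebra homomorphism $\Delta_q\colon\ff\to\ff\otimes\ff$ with $\Delta_q(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$.
There is also a symmetric form, for which distinct degrees are orthogonal, such that
\[
  (1,1)=1,\qquad(\theta_i,\theta_i)=(1-q_i^{-2})^{-1},\qquad (xy,z)=(x\otimes y,\Delta_q(z)).
\]
We write $\Delta_q(x)=\sum x_1\otimes x_2$ with homogeneous factors. The components of $\Delta_q(x)$ in $\ff\otimes\ff_{\alpha_i}$ and
$\ff_{\alpha_i}\otimes\ff$ are denoted by $\partial_i(x)\otimes\theta_i$ and $\theta_i\otimes\partial_i'(x)$.

For $u=[i_1\dots i_d]$, let $\theta_u=\theta_{i_1}\cdots\theta_{i_d}$. Iterating $\Delta_q$ on $\theta_u$ gives the quantum shuffle formula
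\begin{equation}\label{eq:shuffle}
  (y_1\cdots y_k,\theta_u)=\sum_{\phi}q^{\mathrm{inv}(\phi)}\prod_{j=1}^k(y_j,\theta_{u_j}),\qquad
  \mathrm{inv}(\phi)=\sum_{a<b,\ \phi(a)>\phi(b)}(\alpha_{i_a},\alpha_{i_b}).
\end{equation}
Here $\phi$ runs over all maps $\{1,\dots,d\}\to\{1,\dots,k\}$, and $u_j$ is the subword of $u$ in the positions $\phi^{-1}(j)$.

\begin{prop}\label{prop:nondegenerate}
The form on $\ff$ is non-degenerate, and $\dim\ff_\nu=\dim U(\fn^+)_\nu$ for all $\nu\in Q^+$.
\end{prop}

For transcendental $q$, this is the quantum Gabber--Kac theorem~\cite[Theorem 33.1.3, Corollary 33.1.5]{Lu1}.
The remaining case is needed only for Theorem~\ref{thm:main-3}, and we prove it in Subsection~\ref{ssec:GK}, cf.~\cite{T}.

\begin{lemma}\label{lem:anisotropic}
Over the field $\BQ(q)$, with $q$ transcendental, we have $(x,x)\ne0$ for all nonzero $x\in\ff$.
\end{lemma}

\begin{proof}
The canonical basis $\mathbf B$ of $\ff$ satisfies $(b,b')\in\delta_{b,b'}+q^{-1}\BZ[[q^{-1}]]$, by~\cite[Theorem 14.2.3]{Lu1}.
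Rescale $x=\sum a_bb$ so that all $a_b$ are regular at $q=\infty$ and not all vanish there. The value of $(x,x)$ at $q=\infty$ is
then $\sum a_b(\infty)^2>0$.
\end{proof}

\subsection{Relation to the Hopf pairing}
\

Suppose that $r/s=q^2$ with $q\in\BK$, and put $t=r/q$. Then $s=t/q$ and
\begin{equation}\label{eq:chi}
  \chi(\lambda,\mu)=q^{(\lambda,\mu)}\,t^{\langle\lambda,\mu\rangle-\langle\mu,\lambda\rangle}.
\end{equation}
For $w=[i_1\dots i_d]$ and $\nu=\sum\nu_i\alpha_i$, define
\[
  \eta(w)=\sum_{a<b}\langle\alpha_{i_b},\alpha_{i_a}\rangle,\qquad c_\nu=\prod_{i\in I}(-r_i)^{-\nu_i}.
\]
Note that $\eta(ww')=\eta(w)+\eta(w')+\langle|w'|,|w|\rangle$. The next result is the bicharacter twist of~\cite[\S3]{MT3}, written out on words.

\begin{prop}\label{prop:twist}
Take $\ff$ over $\BK$. There are linear isomorphisms $\ff\to U^\pm_{r,s}$, $x\mapsto x^\pm$, with
$\theta_w^+=t^{-\eta(w)}e(w)$ and $\theta_w^-=t^{\eta(w)}f(w)$. For homogeneous $x,y\in\ff$, they satisfy
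\begin{equation}\label{eq:twist}
  (xy)^\pm=t^{\mp\langle|y|,|x|\rangle}x^\pm y^\pm,\qquad (y^-,x^+)_H=c_{|x|}\,(y,x).
\end{equation}
Moreover, with $\varrho=\langle|y_2|,|y_1|\rangle-\langle|x_2|,|x_1|\rangle$ in each term, we have
\begin{equation}\label{eq:commutation}
  \sum t^{\varrho}c_{|x_1|}\,(y_2,x_1)\,y_1^-\,\omega'_{|x_1|}\,x_2^+=\sum t^{\varrho}c_{|x_2|}\,(y_1,x_2)\,x_1^+\,\omega_{|x_2|}\,y_2^-.
\end{equation}
\end{prop}

\begin{proof}
Define the maps first on the free algebra, where the first formula in~\eqref{eq:twist} is clear. For $i\ne j$, put $n=1-a_{ij}$ and
$p=d_ia_{ij}-2\langle\alpha_j,\alpha_i\rangle$. Then
\[
  \eta(i^{n-k}ji^k)=\eta(i^nj)+kp,\qquad \eta(i^kji^{n-k})=\eta(ji^n)-kp,\qquad C_k=(-1)^kt^{-kp}\qbinom{n}{k}_{q_i,q_i^{-1}}.
\]
Hence the relations of $\ff$ go to multiples of the Serre relations of $U^\pm_{r,s}$, and we obtain surjections $\ff\to U^\pm_{r,s}$.

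Let $u=[j_1\dots j_d]$ and $w=[i_1\dots i_d]$. Iterating $\Delta$ on $e(w)$ gives
\[
  (f(u),e(w))_H=\prod_{a=1}^d\frac1{s_{i_a}-r_{i_a}}\ \sum_\sigma\ \prod_{a<b,\ \sigma(a)>\sigma(b)}\chi(\alpha_{i_b},\alpha_{i_a}),
\]
where $\sigma$ runs over the permutations with $j_{\sigma(a)}=i_a$ for all $a$. By~\eqref{eq:chi}, every summand contains $t$ to the same power
$\eta(w)-\eta(u)$. As $s_i-r_i=-r_i(1-q_i^{-2})$, comparison with~\eqref{eq:shuffle} yields the second formula in~\eqref{eq:twist}.
Injectivity now follows from Proposition~\ref{prop:nondegenerate}.

The same count of powers of $t$ in $\Delta(e(w))$ and $\Delta(f(w))$ shows that
\[
  \Delta(x^+)=\sum t^{-\langle|x_2|,|x_1|\rangle}x_1^+\omega_{|x_2|}\otimes x_2^+,\qquad
  \Delta(y^-)=\sum t^{\langle|y_2|,|y_1|\rangle}y_2^-\otimes y_1^-\omega'_{|y_2|}.
\]
Substituting these into~\eqref{eq:double} gives~\eqref{eq:commutation}.
\end{proof}


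\section{Orthogonal Bases}\label{sec:bases}

In this Section and the next, $q$ is transcendental and $\ff$ is taken over $\BQ(q)$. By Lemma~\ref{lem:anisotropic},
the form is then non-degenerate on every subspace of $\ff$.

\subsection{Dominant words}
\

For $w\in\cW$, let $M_w$ be the span of the $\theta_u$ with $|u|=|w|$ and $u>w$. We call $w$ \textbf{dominant} if
$\theta_w\notin M_w$. This is equivalent to the definition by leading words in~\cite{L,CHW,MT2}, see~\cite[Lemma 21]{L}.
Any block of consecutive letters in a dominant word is again dominant. Let $\cW^+$ be the set of dominant words, and let $\cL^+=\cL\cap\cW^+$.

\begin{definition}\label{def:E}
For $w\in\cW$, let $E_w$ be the unique element of $\theta_w+M_w$ that is orthogonal to $M_w$. We set
$N_w=(E_w,E_w)=(E_w,\theta_w)$.
\end{definition}

Thus $w$ is dominant if and only if $E_w\ne0$, and if and only if $N_w\ne0$. By triangularity, $M_w$ is spanned by the $E_u$
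with $|u|=|w|$ and $u>w$. Hence $\{E_w\}_{w\in\cW^+}$ is an orthogonal basis of $\ff$.

Everything else in this Section follows from the next theorem.

\begin{theorem}\label{thm:multiplicative}
Let $w=\ell_1\cdots\ell_k$ be a canonical factorization, in which $\ell\in\cL$ occurs $m_\ell$ times. Then
\[
  E_w=E_{\ell_1}\cdots E_{\ell_k}\qquad\text{and}\qquad N_w=\prod_{\ell\,:\,m_\ell>0}(m_\ell)_{q^{(|\ell|,|\ell|)}}!\ N_\ell^{m_\ell}.
\]
\end{theorem}

\begin{proof}
Put $X=E_{\ell_1}\cdots E_{\ell_k}$. Replacing some of the $\ell_j$ by larger words of the same degree makes $w$ larger,
so $X\in\theta_w+M_w$.

Let $u\ge w$ have degree $|w|$, and expand $(X,\theta_u)$ by~\eqref{eq:shuffle}. Suppose that the term of $\phi$ is nonzero.
Then $(E_{\ell_j},\theta_{u_j})\ne0$ for every $j$, so $|u_j|=|\ell_j|$ and $u_j\le\ell_j$. Let $u'$ be the word obtained by writing $\ell_j$
in the positions $\phi^{-1}(j)$, for all $j$. If $u'\neq u$, the first position where they differ is also the first position
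where some $u_j$ differs from $\ell_j$. Hence $u\le u'$. On the other hand, $u'$ is a shuffle of $\ell_1,\dots,\ell_k$, so $u'\le w$ by
Lemma~\ref{lem:words}(3). It follows that $u=u'=w$ and that $u_j=\ell_j$ for all $j$.

In particular, $X$ is orthogonal to $M_w$, and so $X=E_w$. For $u=w$, Lemma~\ref{lem:words}(3) says that exactly $\prod m_\ell!$
maps $\phi$ have $u_j=\ell_j$ for all $j$. That many are obtained by permuting equal Lyndon factors of $w$ as whole blocks, so there are no others.
Each inversion between two copies of $\ell$ adds $(|\ell|,|\ell|)$ to $\mathrm{inv}(\phi)$. Since $(m)_z!$ counts the permutations of
$m$ objects by their inversions, the formula for $N_w$ follows.
\end{proof}

\begin{cor}\label{cor:count}
A word is dominant if and only if all its Lyndon factors are. For each nonzero $\gamma\in Q^+$, the set $\cL^+$ contains exactly
$\dim\fg_\gamma$ words of degree $\gamma$.
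\end{cor}

\begin{proof}
The factorials in Theorem~\ref{thm:multiplicative} are nonzero, which gives the first claim. The graded dimension of $\ff$ is therefore
$\prod_{\ell\in\cL^+}(1-e^{|\ell|})^{-1}$. By Proposition~\ref{prop:nondegenerate}, it also equals $\prod_\gamma(1-e^\gamma)^{-\dim\fg_\gamma}$.
The exponents agree by induction on the height.
\end{proof}

\subsection{Convexity}
\

Let $S\subset\cL$ be an initial segment for the lexicographic order. Let $L_S$ be the span of the $E_w$ such that all Lyndon factors
of $w$ lie in $S$. Let $R_S$ be the span of those for which none does. Both spaces contain $1$.

\begin{prop}\label{prop:coideal}
$L_S$ and $R_S$ are subalgebras of $\ff$, with $\Delta_q(L_S)\subset L_S\otimes\ff$ and $\Delta_q(R_S)\subset\ff\otimes R_S$.
\end{prop}

\begin{proof}
Let $\cW_S$ be the set of words with all Lyndon factors in $S$. It is an initial segment of $\cW$, by Lemma~\ref{lem:words}(2).
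Hence the span $J$ of $\{\theta_u\}_{u\notin\cW_S}$ is a right ideal, and it is also spanned by $\{E_u\}_{u\notin\cW_S}$.
Therefore $L_S=J^\perp$, which implies $\Delta_q(L_S)\subset L_S\otimes\ff$.

Let $x,y\in L_S$ and suppose that $(xy,\theta_u)\ne0$. By~\eqref{eq:shuffle}, $u$ is a shuffle of two words from $\cW_S$, hence a shuffle of their
Lyndon factors. By Lemma~\ref{lem:words}(3), $u$ is at most the non-increasing product of these factors, so $u\in\cW_S$.
Thus $xy\in J^\perp=L_S$.

Now let $L_+$ be the part of $L_S$ of nonzero degree, and put $J'=\ff L_+$. Theorem~\ref{thm:multiplicative} gives $\ff=R_SL_S$, and hence
$J'=R_SL_+$. This is the span of the $E_w$ such that some Lyndon factor of $w$ lies in $S$. So $R_S=(J')^\perp$. As $J'$ is a
left ideal, we get $\Delta_q(R_S)\subset\ff\otimes R_S$. Finally, $\Delta_q(L_+)\subset L_+\otimes\ff+1\otimes L_+$ implies
$\Delta_q(J')\subset J'\otimes\ff+\ff\otimes J'$, so $R_S$ is closed under multiplication.
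\end{proof}

We write $\ff_{<\ell},\ff_{\le\ell},\ff_{>\ell},\ff_{\ge\ell}$ for the span of those $E_w$ whose Lyndon factors all satisfy the indicated
inequality. Each of these is a subalgebra of the form $L_S$ or $R_S$.

\begin{cor}\label{cor:coproduct}
For $\ell\in\cL^+$, we have $\Delta_q(E_\ell)\in E_\ell\otimes1+1\otimes E_\ell+\ff_{<\ell}\otimes\ff_{>\ell}$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:coideal} gives $\Delta_q(E_\ell)\in\ff_{\le\ell}\otimes\ff_{\ge\ell}$, and a word shorter than $\ell$ cannot have $\ell$ as a factor.
\end{proof}

\subsection{Bracketing}
\

Put $[x,y]_q=xy-q^{(|x|,|y|)}yx$. For $a<b$ in $\cL^+$, let $\cW(a,b)$ be the set of dominant words $w>ab$ of degree $|ab|$
whose Lyndon factors all lie strictly between $a$ and $b$.

\begin{prop}\label{prop:LS}
For all $a<b$ in $\cL^+$, we have
\begin{equation}\label{eq:LS}
  [E_a,E_b]_q=E_{ab}+\sum_{w\in\cW(a,b)}\frac{(E_aE_b,E_w)}{N_w}\,E_w.
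\end{equation}
\end{prop}

\begin{proof}
The product $E_aE_b$ lies in $\ff_{\ge a}\cap\ff_{\le b}$. So it is a combination of vectors $E_w$ of degree $|ab|$ whose Lyndon factors $\ell$ satisfy
$a\le\ell\le b$. If $b$ is one of the factors, then $w=bw'$ and $E_w=E_bE_{w'}$. Corollary~\ref{cor:coproduct} gives
\[
  \Delta_q(E_aE_b)\in\Delta_q(E_a)(E_b\otimes1)+\ff_{<b}\otimes\ff,
\]
and $E_b$ is orthogonal to $\ff_{<b}$. For degree reasons, only the term $1\otimes E_a$ of $\Delta_q(E_a)$ contributes, so
\[
  (E_aE_b,E_bE_{w'})=q^{(|a|,|b|)}N_b\,(E_a,E_{w'}).
\]
If $a$ is one of the factors, then $w=w'a$. In the same way, $\Delta_q(E_aE_b)\in(1\otimes E_a)\Delta_q(E_b)+\ff\otimes\ff_{>a}$ yields
$(E_aE_b,E_{w'}E_a)=q^{(|a|,|b|)}(E_b,E_{w'})N_a$.

In both cases the only word that occurs is $w=ba$, and its coefficient is $q^{(|a|,|b|)}$. So $[E_a,E_b]_q$ involves only words with all Lyndon factors strictly
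between $a$ and $b$. Finally, $ba>ab$ implies $[E_a,E_b]_q\in\theta_{ab}+M_{ab}=E_{ab}+M_{ab}$, and~\eqref{eq:LS} follows.
\end{proof}

Every $w\in\cW(a,b)$ is either a product of Lyndon words shorter than $ab$, or a larger Lyndon word of the same degree.
By Lemma~\ref{lem:words}(1), formula~\eqref{eq:LS} therefore computes all $E_\ell$ recursively from $E_i=\theta_i$.


\section{Root Vectors and their Pairings}\label{sec:root}

In this Section, we study the constants $N_\ell$. For real roots we do so through the braid group, and for imaginary roots through examples.

\subsection{Rank one relations}
\

\begin{prop}\label{prop:rank-one}
Let $r/s=q^2$, and let $\ell\in\cL^+$ have degree $\gamma$. Then $[E_\ell^+,E_\ell^-]=c_\gamma N_\ell\,(\omega'_\gamma-\omega_\gamma)$.
\end{prop}

\begin{proof}
Take $x=y=E_\ell$ in~\eqref{eq:commutation}. The spaces $\ff_{<\ell}$ and $\ff_{>\ell}$ are orthogonal in nonzero degrees. By
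Corollary~\ref{cor:coproduct}, only the pairings in degrees $0$ and $\gamma$ survive. What remains is
$E_\ell^-E_\ell^++c_\gamma N_\ell\,\omega'_\gamma=E_\ell^+E_\ell^-+c_\gamma N_\ell\,\omega_\gamma$.
\end{proof}

\subsection{Real roots}
\

Let $U$ be the quotient of $U_{q,q^{-1}}(\fg)$, over $\BQ(q)$, by the relations $\omega_i\omega_i'=1$. This is the usual one-parameter
quantum group, and here $t=1$. It has the triangular decomposition $U=U^-\otimes U^0\otimes U^+$, where $U^0$ has the basis
$\{\omega_\mu\}_{\mu\in Q}$. Let $T_i$ be Lusztig's automorphism $T''_{i,1}$ of $U$. It preserves $U^0$ and acts on degrees by the $i$-th simple
reflection. Let $\mathbf B^*$ be the basis of $\ff$ dual to $\mathbf B$. We need three known facts:
\begin{enumerate}[label=(T\arabic*)]
\item There is a bijective isometry $g_i\colon\ker\partial_i'\to\ker\partial_i$ with $T_i(x^+)=g_i(x)^+$, by~\cite[38.1.6, 38.2.1]{Lu1}.
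\item For homogeneous $x\in\ker\partial'_i$, the element $T_i(x^-)$ is a nonzero multiple of $g_i(x)^-$, by~\cite[37.2.4]{Lu1}.
\item The map $g_i$ sends $\mathbf B^*\cap\ker\partial'_i$ onto $\mathbf B^*\cap\ker\partial_i$. This is the dual form of~\cite[Theorem 1.2]{Lu2}, see~\cite[\S4]{Ki}.
\end{enumerate}

\begin{lemma}\label{lem:one-side}
Let $x\in\ff_\gamma$ with $\hgt(\gamma)\ge2$, and suppose that $[x^+,x^-]\in U^0$. Then for each $i\in I$, we have $\partial_i(x)=0$ or $\partial'_i(x)=0$.
\end{lemma}

\begin{proof}
Take $y=x$ in~\eqref{eq:commutation}, and project onto the summand $U^-\omega_i^{-1}U^+_{\gamma-\alpha_i}$ of the triangular decomposition.
The left side gives a nonzero multiple of $\partial_i(x)^-\,\omega_i^{-1}\,\partial'_i(x)^+$.

On the right side, the term with $|x_2|=0$ is $x^+x^-\in x^-x^++U^0$, which projects to zero. A term with $|x_2|=\mu\ne0$ lies in
\[
  U^-\omega_\mu U^+_{\gamma-\mu}+\sum_{\hgt(\nu)<\hgt(\gamma-\mu)}U^-U^0U^+_\nu .
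\]
This also projects to zero, because $\mu\in Q^+$ differs from $-\alpha_i$ and $\hgt(\nu)\le\hgt(\gamma)-2$. Hence $\partial_i(x)\otimes\partial'_i(x)=0$.
\end{proof}

\begin{theorem}\label{thm:real}
Let $\ell\in\cL^+$ be such that $\gamma=|\ell|$ is a real root. Then $E_\ell$ is proportional to the vector $b_\ell^*\in\mathbf B^*$ dual to some
$b_\ell\in\mathbf B$. The coefficient $\kappa_\ell$ of $b_\ell$ in the monomial $\theta_\ell$ is a nonzero element of $\BZ[q,q^{-1}]$,
invariant under $q\mapsto q^{-1}$. For suitable indices and signs, we have
\[
  E_\ell^+=\kappa_\ell\,T_{i_1}^{\pm1}\cdots T_{i_k}^{\pm1}(e_j)\qquad\text{and}\qquad N_\ell=\frac{\kappa_\ell^2}{1-q^{-(\gamma,\gamma)}}.
\]
\end{theorem}

\begin{proof}
We claim that, for any positive real root $\gamma$, every nonzero $x\in\ff_\gamma$ with $[x^+,x^-]\in U^0$ is proportional to an element $X$ such that
\begin{equation}\label{eq:X}
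  X^+=T_{i_1}^{\pm1}\cdots T_{i_k}^{\pm1}(e_j),\qquad (X,X)=(1-q^{-(\gamma,\gamma)})^{-1},\qquad X/(X,X)\in\mathbf B^*.
\end{equation}
We use induction on the height. For $\gamma=\alpha_j$, take $X=\theta_j$. Otherwise, $(\gamma,\gamma)>0$ provides an $i$ with
$(\gamma,\alpha_i)>0$, and the $i$-th reflection takes $\gamma$ to a positive real root of smaller height. By Lemma~\ref{lem:one-side},
the element $x'=g_i^{\epsilon}(x)$ is defined for some $\epsilon=\pm1$. Applying $T_i^\epsilon$ to $[x^+,x^-]$ and using (T2), we get
$[(x')^+,(x')^-]\in U^0$. So $x'$ is proportional to some $X'$ as in~\eqref{eq:X}. By (T1) and (T3), the element $X=g_i^{-\epsilon}(X')$ proves the claim.

By Proposition~\ref{prop:rank-one}, the claim applies to $E_\ell$. Write $E_\ell=\kappa X$ and $b_\ell^*=X/(X,X)$. As $b^*_\ell$ is orthogonal to $M_\ell$, we have
\[
  \kappa=(E_\ell,b_\ell^*)=(\theta_\ell,b_\ell^*)=\kappa_\ell .
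\]
This gives both formulas. Finally, $\theta_\ell$ is a bar-invariant element of the integral form of $\ff$, and $\mathbf B$ is a bar-invariant
$\BZ[q,q^{-1}]$-basis of that form. So $\kappa_\ell$ is a bar-invariant Laurent polynomial.
\end{proof}

\subsection{Imaginary roots}
\

In both examples, all $d_i$ equal $1$, the letters have their natural order, and $z=q^{-2}$. The pairings are read off from~\eqref{eq:shuffle}.

\begin{example}\label{ex:affine}
In type $A_2^{(1)}$, with $I=\{1,2,3\}$, the recipe of~\cite{MT2} attaches to the two Lyndon words of degree $\alpha_1+\alpha_2+\alpha_3$ the brackets
\[
  Z_{123}=[[\theta_1,\theta_2]_q,\theta_3]_q,\qquad Z_{132}=[[\theta_1,\theta_3]_q,\theta_2]_q .
\]
Both are orthogonal to all monomials not starting with $\theta_1$. Hence $(Z_{123},Z_{132})=(Z_{123},\theta_{132})=q^{-1}/(1-z)$, which is nonzero.
The corrected vectors and their norms are
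\[
  E_{132}=Z_{132},\qquad E_{123}=Z_{123}-\frac{Z_{132}}{q+q^{-1}},\qquad N_{132}=\frac{1+z}{1-z},\qquad N_{123}=\frac{1-z^3}{(1-z)(1-z^2)}.
\]
\end{example}

\begin{example}\label{ex:hyperbolic}
Let $I=\{1,2\}$ and $a_{12}=a_{21}=-3$. Then $E_{12}=[\theta_1,\theta_2]_q$ and $E_{122}=[E_{12},\theta_2]_q$, with
$N_{12}=(1-z^3)/(1-z)^2$ and $N_{122}=(q+q^{-1})^2N_{12}$. Let $\ell=12122$. Every Lyndon word strictly between $12$ and $122$ starts with $121$, so
$\cW(12,122)$ is empty and $E_\ell=E_{12}E_{122}-q^{-3}E_{122}E_{12}$. There are three ways to shuffle $12$ and $122$ into $\ell$, and they give
\[
  (E_{12}E_{122},\theta_\ell)=(2+q^{-2})N_{12}N_{122},\qquad (E_{122}E_{12},\theta_\ell)=(2q^{-3}+q^{-1})N_{12}N_{122}.
\]
Therefore
\[
  N_\ell=(1-z)(2+3z+2z^2)\,N_{12}N_{122}.
\]
Similarly, $(E_\ell,\theta_{11222})=(1-z^3)(q+q^{-1})(q^2+1+q^{-2})N_{12}N_{122}$.

Now specialize $z=s/r$ to a root of $2+3z+2z^2$. It is not an algebraic integer, hence not a root of unity. The element $E_\ell$ stays nonzero,
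but it becomes orthogonal to the span of $\{\theta_u\}_{u\ge\ell}$, which contains it. So Theorem~\ref{thm:main-1} below fails for these parameters.
\end{example}


\section{Orthogonal PBW Bases for $U_{r,s}(\fg)$}\label{sec:main}

In this Section, we state and prove the main results. Throughout, $\fg$ is an arbitrary symmetrizable Kac--Moody algebra.
An arrow over a product means that its factors are taken in decreasing order, and almost all exponents are zero.
Let $M^+_w$ and $M^-_w$ be the spans of the $e(u)$ and of the $f(u)$, respectively, with $|u|=|w|$ and $u>w$.

\begin{theorem}\label{thm:main-1}
Suppose that $r/s$ is transcendental over $\BQ$, and fix any order on $I$.

\smallskip\noindent
(1) For each $\ell\in\cL^+$, there are unique elements $e_\ell\in e(\ell)+M^+_\ell$ and $f_\ell\in f(\ell)+M^-_\ell$ with
$(M^-_\ell,e_\ell)_H=0=(f_\ell,M^+_\ell)_H$. They satisfy $(f_\ell,e_\ell)_H\ne0$. Exactly $\dim\fg_\gamma$ of the $e_\ell$ have degree $\gamma\in Q^+\setminus\{0\}$.

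\smallskip\noindent
(2) The decreasing products of the $e_\ell$ form a basis of $U^+_{r,s}$, and those of the $f_\ell$ form a basis of $U^-_{r,s}$. Moreover,
\begin{equation}\label{eq:main}
  \Bigg(\oprod{\ell\in\cL^+}f_\ell^{n_\ell},\oprod{\ell\in\cL^+}e_\ell^{m_\ell}\Bigg)_H=
  \prod_{\ell\in\cL^+}\delta_{n_\ell,m_\ell}\,(m_\ell)_{z_{|\ell|}}!\,(f_\ell,e_\ell)_H^{m_\ell}.
\end{equation}

\noindent
(3) For $w\in\cW^+$, let $e_w,f_w$ be the products along its canonical factorization, and put $e_w=f_w=0$ for $w\notin\cW^+$. For all $a<b$ in $\cL^+$, we have
\begin{align*}
  e_ae_b-\chi(|b|,|a|)\,e_be_a&=e_{ab}+\sum_{w\in\cW(a,b)}\frac{(f_w,e_ae_b)_H}{(f_w,e_w)_H}\,e_w,\\
  f_af_b-\chi(|a|,|b|)\,f_bf_a&=f_{ab}+\sum_{w\in\cW(a,b)}\frac{(f_af_b,e_w)_H}{(f_w,e_w)_H}\,f_w.
\end{align*}

\noindent
(4) For all $\ell\in\cL^+$, we have $[e_\ell,f_\ell]=(f_\ell,e_\ell)_H\,(\omega'_{|\ell|}-\omega_{|\ell|})$.
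\end{theorem}

\begin{proof}
The conditions in (1) are systems of linear equations over $\BK$. So the theorem may be checked after extending scalars, and we assume that $r/s=q^2$ with $q\in\BK$. Set
\begin{equation}\label{eq:ef}
  e_w=t^{\eta(w)}E_w^+,\qquad f_w=t^{-\eta(w)}E_w^-.
\end{equation}
By Proposition~\ref{prop:twist}, the elements $e_\ell,f_\ell$ satisfy the conditions in (1). They are unique, because the form on $M_\ell$ stays non-degenerate
over $\BK$. The count is Corollary~\ref{cor:count}.

The first formula in~\eqref{eq:twist} gives $e_ue_{u'}=t^{\eta(uu')}(E_uE_{u'})^+$ and $f_uf_{u'}=t^{-\eta(uu')}(E_uE_{u'})^-$ for all words $u,u'$.
By Theorem~\ref{thm:multiplicative}, the elements~\eqref{eq:ef} are therefore the products along the canonical factorization of $w$.
The second formula in~\eqref{eq:twist} gives
\begin{equation}\label{eq:constants}
  (f_u,e_w)_H=\delta_{u,w}\,c_{|w|}N_w .
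\end{equation}
Since $c_{\mu+\nu}=c_\mu c_\nu$ and $q^{(\gamma,\gamma)}=z_\gamma$, Theorem~\ref{thm:multiplicative} and Corollary~\ref{cor:count} yield (2) and the rest of (1).

For (3), apply the maps $x\mapsto t^{\pm\eta(ab)}x^\pm$ to~\eqref{eq:LS}, and use~\eqref{eq:chi} together with
$\eta(ab)-\eta(ba)=\langle|b|,|a|\rangle-\langle|a|,|b|\rangle$. Part (4) is Proposition~\ref{prop:rank-one}.
\end{proof}

\begin{remark}\label{rem:finite}
Let $\fg$ be of finite type. The bases of~\cite[Theorem 7.1]{MT2} and~\cite[\S4]{MT3} are orthogonal, and they are triangular with respect to the monomials.
By the uniqueness in (1), their $e_\gamma$ is our $e_\ell$ for $|\ell|=\gamma$, and their $f_\gamma$ is our $f_\ell$ times a signed monomial in $r,s$.
Since $(m)_{z_\gamma}!=[m]_{r_\gamma,s_\gamma}!\,s_\gamma^{-m(m-1)/2}$, formula~\eqref{eq:main} then becomes theirs.
\end{remark}

Our second main result concerns the constants in~\eqref{eq:main}.

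\begin{theorem}\label{thm:main-2}
In the setting of Theorem~\ref{thm:main-1}, let $\ell\in\cL^+$ be such that $\gamma=|\ell|=\sum\gamma_i\alpha_i$ is a real root, and let $q=(r/s)^{1/2}$.
Then $e_\ell$ and $f_\ell$ are proportional to $(b_\ell^*)^+$ and $(b^*_\ell)^-$, and
\[
  (f_\ell,e_\ell)_H=\frac{r_\gamma\,\kappa_\ell^2}{r_\gamma-s_\gamma}\,\prod_{i\in I}(-r_i)^{-\gamma_i},
\]
where $b_\ell^*\in\mathbf B^*$ and $\kappa_\ell\in\BZ[q,q^{-1}]$ are as in Theorem~\ref{thm:real}.
\end{theorem}

\begin{proof}
Combine~\eqref{eq:ef} and~\eqref{eq:constants} with Theorem~\ref{thm:real}, using $q^{-(\gamma,\gamma)}=s_\gamma/r_\gamma$.
\end{proof}

Our third main result drops transcendence, at the price of the indexing by words.

\begin{theorem}\label{thm:main-3}
Suppose that $r/s$ is not a root of unity and has a square root in $\BK$. Then there are a totally ordered set $\Xi$ and elements
$e_\xi\in U^+_{r,s}$, $f_\xi\in U^-_{r,s}$ of degrees $\pm|\xi|$, $\xi\in\Xi$, with the following properties:
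\begin{enumerate}
\item exactly $\dim\fg_\gamma$ indices have $|\xi|=\gamma$, for each $\gamma\in Q^+\setminus\{0\}$;
\item the decreasing products of the $e_\xi$ and of the $f_\xi$ are bases of $U^+_{r,s}$ and $U^-_{r,s}$;
\item $(f_\xi,e_\xi)_H\ne0$, and~\eqref{eq:main} holds with $\Xi$ in place of $\cL^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the elements $b_\xi\in\ff$ from Theorem~\ref{thm:all-q}, and set $e_\xi=b_\xi^+$ and $f_\xi=b_\xi^-$. Let $X$ be a decreasing product of the $b_\xi$.
By~\eqref{eq:twist}, the corresponding products of the $e_\xi$ and of the $f_\xi$ are $t^kX^+$ and $t^{-k}X^-$, with the same integer $k$.
So (2) and (3) follow from Proposition~\ref{prop:twist}. Part (1) follows by comparing graded dimensions, as in Corollary~\ref{cor:count}.
\end{proof}

Roots of unity have to be excluded. If $r/s$ is one and $r_i\ne s_i$, then $(f_i^m,e_i^m)_H=(m)_{r_i/s_i}!\,(s_i-r_i)^{-m}$ vanishes for large $m$.

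The \textbf{reduced $R$-matrix} $\Theta\in\prod_{\nu\in Q^+}(U^-_{r,s})_{-\nu}\otimes(U^+_{r,s})_\nu$ is the canonical tensor of the Hopf pairing, cf.~\cite[\S5]{MT1}.
Put $\exp_z(x)=\sum_{m\ge0}x^m/(m)_z!$.

\begin{cor}\label{cor:R-matrix}
In the setting of Theorem~\ref{thm:main-3}, or of Theorem~\ref{thm:main-1} with $\Xi=\cL^+$, we have
\[
  \Theta=\oprod{\xi\in\Xi}\exp_{z_{|\xi|}}\left(\frac{f_\xi\otimes e_\xi}{(f_\xi,e_\xi)_H}\right).
\]
\end{cor}

\begin{proof}
Only finitely many factors contribute to a given degree. By~\eqref{eq:main}, expanding the product gives the sum over a pair of dual bases.
\end{proof}


\appendix

\section{Parameters That Are Not Roots of Unity}\label{sec:app}

In this Appendix, $q\in\BK^\times$ is any element that is not a root of unity, and $\ff$ is taken over $\BK$. In place of Lemma~\ref{lem:anisotropic}, we use the antipode.

Consider a connected graded bialgebra whose tensor square is twisted by a symmetric bicharacter $\pi$. For $\ff$, this is
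$\pi(\lambda,\mu)=q^{(\lambda,\mu)}$. Its antipode $\mathsf S$ satisfies $\mathsf S(xy)=\pi(|x|,|y|)\mathsf S(y)\mathsf S(x)$, and $\mathsf S(x)=-x$ for primitive $x$.
So for homogeneous primitive elements $y_1,\dots,y_k$, we have
\begin{equation}\label{eq:S2}
  \mathsf S^2(y_1\cdots y_k)=\prod_{a<b}\pi(|y_a|,|y_b|)^2\cdot y_1\cdots y_k ,
\end{equation}
while $\mathsf S^2$ fixes all primitive elements. This ``full twist'' constraint is familiar from Nichols algebras, see e.g.~\cite{F}.

\subsection{Non-degeneracy}\label{ssec:GK}
\

Non-degeneracy away from roots of unity is due to Tanisaki~\cite{T}. Since we define $\ff$ by the Serre relations, we include a proof for that presentation.
It follows the pattern of the Gabber--Kac argument, cf.~\cite{SV}.

\begin{proof}[Proof of Proposition~\ref{prop:nondegenerate}]
Suppose that the radical contains a nonzero homogeneous element $x$, and take its degree $\beta=\sum\beta_i\alpha_i$ of minimal height.
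Then $\hgt(\beta)\ge2$. The form is non-degenerate in smaller heights, so $x$ is primitive. By~\eqref{eq:S2}, the map $\mathsf S^2$ acts on $\ff_\beta$ as
$q^{(\beta,\beta)-\sum\beta_i(\alpha_i,\alpha_i)}$. Hence $(\beta,\beta)=\sum\beta_i(\alpha_i,\alpha_i)>0$. We will show that $(\alpha_i,\beta)\le0$ for all $i$, which is a contradiction.

Fix $i$, and let $\ad_i=[\theta_i,\cdot\,]_q$. Let $\mathbf k\subset\ff$ be the subalgebra generated by all $\ad_i^m(\theta_j)$ with $j\ne i$ and $m\ge0$.
The map $\ad_i$ is a twisted derivation, and the Serre relations read $\ad_i^{1-a_{ij}}(\theta_j)=0$. So $\ad_i$ is locally nilpotent on $\mathbf k$, and
$\ff=\sum_m\mathbf k\,\theta_i^m$. The Leibniz rules
\[
  \partial_i(yy')=y\,\partial_i(y')+q^{(\alpha_i,|y'|)}\partial_i(y)\,y',\qquad
  \partial'_i(yy')=\partial'_i(y)\,y'+q^{(\alpha_i,|y|)}y\,\partial'_i(y')
\]
show that $\ad_i$ preserves $\ker\partial_i$, so $\partial_i(\mathbf k)=0$. For $y_0,\dots,y_m\in\mathbf k$, we then get
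$\partial_i^m\big(\sum_k y_k\theta_i^k\big)=(m)_{q_i^2}!\,y_m$. Thus $\ker\partial_i=\mathbf k$, and in particular $x\in\mathbf k$.

The second rule gives $\partial'_i(\ad_iy)=(1-q^{2(\alpha_i,|y|)})y+q_i^2\ad_i(\partial'_iy)$. As $\partial_i'(x)=0$, induction yields
\[
  \partial'_i(\ad_i^mx)=(1+q_i^2+\dots+q_i^{2m-2})\big(1-q_i^{2m-2}q^{2(\alpha_i,\beta)}\big)\ad_i^{m-1}x .
\]
Taking the least $m\ge1$ with $\ad_i^mx=0$, we obtain $(\alpha_i,\beta)=-(m-1)d_i\le0$. So the form is non-degenerate.

Finally, specializing from transcendental $q$ can only increase $\dim\ff_\nu$, and it can only decrease the rank of the Gram matrix of the monomials of degree $\nu$.
These two numbers coincide both before and after specialization, so neither changes.
\end{proof}

\subsection{Factorization by slopes}
\

Let $\Gamma$ be a free commutative monoid with a symmetric bicharacter $\pi$ and an additive map $\hgt\colon\Gamma\to\BZ_{\ge0}$ with finite fibers.
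By a \textbf{self-dual algebra} we mean a $\Gamma$-graded $\BK$-algebra $A$ with a non-degenerate symmetric form, such that:
\begin{itemize}[leftmargin=0.5cm]
\item the components $A_\nu$ are finite dimensional and mutually orthogonal, $A_0=\BK$, and $(1,1)=1$;
\item the adjoint $\Delta_A$ of the multiplication is an algebra homomorphism to $A\otimes A$, twisted by $\pi$.
\end{itemize}
By Proposition~\ref{prop:nondegenerate}, $\ff$ is an example. Let $A_+$ be the part of positive height. The primitive elements form the orthogonal complement of $A_+^2$ in $A_+$.
Formula~\eqref{eq:shuffle} holds in $A$, with homogeneous primitive elements in place of the $\theta_i$ and with values of $\pi$ in place of the powers of $q$.

An \textbf{orthogonal factorization} of $A$ is a totally ordered family of graded subalgebras such that multiplication in decreasing order is an isometric
isomorphism from their restricted tensor product onto $A$.

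Fix an additive map $\zeta\colon\Gamma\to\BR$. The \textbf{slope} of a nonzero degree $\nu$ is $\zeta(\nu)/\hgt(\nu)$. For $\tau\in\BR$, put $\zeta_\tau=\zeta-\tau\hgt$.
Let $A^\tau$ be the span of all homogeneous $x$ such that $\zeta_\tau(|x|)=0$ and $(x,yz)=0$ whenever $\zeta_\tau(|y|)>0$. The last condition says that
$\zeta_\tau\le0$ on the degrees of all first tensor factors of $\Delta_A(x)$. The next lemma is the analogue of~\cite[Theorem 1.1]{N}.

\begin{lemma}\label{lem:slopes}
The $A^\tau$, $\tau\in\BR$, form an orthogonal factorization of $A$. Each of them is self-dual for the restricted form.
\end{lemma}

\begin{proof}
Each $A^\tau$ is a subalgebra, because $\Delta_A$ is multiplicative. Let $x,y\in A^\tau$ be homogeneous, and let $x',y'$ be products of homogeneous elements from various $A^{\tau'}$ with $\tau'<\tau$.
In all terms of $\Delta_A(y')$ other than $1\otimes y'$, the first factor has $\zeta_\tau<0$. Hence
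\[
  (xx',yy')=\big(x\otimes x',\Delta_A(y)(1\otimes y')\big).
\]
If $\hgt|x|\ge\hgt|y|$, the right side equals $(x,y)(x',y')$. By symmetry, $(xx',yy')=(x,y)(x',y')$ in all cases. So multiplication in decreasing order preserves the forms.

We now prove, by induction on $\hgt(\nu)$, that the decreasing products span $A_\nu$ and that the form is non-degenerate on $A^\tau_\nu$, where $\tau$ is the slope of $\nu$.
Let $D\subset A_\nu$ be the span of the decreasing products with non-scalar factors in at least two slopes. By induction and the previous paragraph,
the form is non-degenerate on $D$, and $A^\tau_\nu\subset D^\perp$. It suffices to prove the opposite inclusion.

Let $x\in A_\nu$ be orthogonal to $D$, and suppose that $x\notin A^\tau$. Then $(x,yz)\ne0$ for some homogeneous $y,z$, with $y$ of slope $\tau'>\tau$.
Choose them with $\tau'$ maximal, and then with $\hgt|y|$ maximal. Both $y$ and $z$ have positive height less than $\hgt(\nu)$. So we may assume that both are
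decreasing products of non-scalar factors of distinct slopes. If $y$ had two or more factors, its first factor would have slope greater than $\tau'$, against our choice. So $y\in A^{\tau'}$.
If the first factor $z_1$ of $z$ had slope at least $\tau'$, then $yz_1$ would contradict our choice as well. Hence $yz\in D$, which is absurd.
This completes the induction. An isometry from a non-degenerate space is injective, so we have an orthogonal factorization.

For $x\in A^\tau$, let $\Delta^\tau(x)$ be the sum of the terms of $\Delta_A(x)$ whose first factor has $\zeta_\tau=0$. This map is multiplicative, since $\zeta_\tau\le0$ on all first factors.
If $\zeta_\tau(|y|)>0$ and $\zeta_\tau(|z'|)=0$, then $(x,yzz')=0=(x,z'yz)$. Therefore $\Delta^\tau(x)\in A^\tau\otimes A^\tau$, and $\Delta^\tau$ is adjoint to the multiplication of $A^\tau$.
\end{proof}

We call $\zeta$ \textbf{generic} if its values on the generators of $\Gamma$ are linearly independent over $\BQ$. Degrees of equal slope are then proportional, so each $A^\tau$ is supported on one ray.

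\subsection{Splitting a ray}
\

A \textbf{line} is a polynomial subalgebra $\BK[b]$, with $b$ homogeneous of nonzero degree, such that
\[
  (b^m,b^m)=(m)_{\pi(|b|,|b|)}!\,(b,b)^m\ne0\qquad\text{for all }m\ge0 .
\]

\begin{lemma}\label{lem:ray}
Let $A$ be a self-dual algebra graded by $\BZ_{\ge0}$, with $\pi(m,n)=p^{mn}$. Suppose either that $p$ is not a root of unity, or that $p=1$ and $A$ is commutative.
Then $A$ has an orthogonal factorization into lines.
\end{lemma}

\begin{proof}
Let $P$ be the space of primitive elements. In the second case, $A$ is also cocommutative, so it is the symmetric algebra on $P$ by the Milnor--Moore theorem.
Then $A_+=P\oplus A_+^2$ is an orthogonal sum, so the form is non-degenerate on $P$. By~\eqref{eq:shuffle}, any homogeneous orthogonal basis of $P$, in any order, generates the required lines.

Suppose now that $p$ is not a root of unity. We claim that $A_+=P\oplus A_+^2$ again. If this holds in degrees below $n$, then $(A_+^2)_n$ is spanned by products of at least two homogeneous primitive elements.
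By~\eqref{eq:S2}, the map $\mathsf S^2-1$ is invertible on $(A^2_+)_n$, while it kills $P_n$. So $(A_+^2)_n$ meets its orthogonal complement $P_n$ trivially, and the claim follows by induction.

Choose a homogeneous orthogonal basis $\{b_j\}_{j\in J}$ of $P$. It generates $A$, and $(b_j,b_j)\ne0$. By~\eqref{eq:shuffle}, two monomials in the $b_j$ are orthogonal unless they contain each $b_j$ equally often.
As the form is non-degenerate, $A$ is therefore graded by the free commutative monoid on $J$. It is self-dual for this finer grading, with the old degree as the height.

Apply Lemma~\ref{lem:slopes} to the finer grading, with a generic $\zeta$. The factor on the ray through $j$ is $\BK[b_j]$, which is a line by~\eqref{eq:shuffle}.
Every other factor, with its old grading, is again a self-dual algebra with the same $p$. Its part of positive degree lies in $A_+^2$, so its lowest positive degree is at least twice that of $A$.

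Now factor all these remaining algebras in the same way, and repeat. After $k$ rounds, we have an orthogonal factorization of $A$ in which the unfinished factors vanish in all degrees $0<n<2^k$.
Later rounds change neither the lines already found nor their relative order. So the lines from all rounds form a totally ordered family, and this family is an orthogonal factorization of $A$.
\end{proof}

\begin{theorem}\label{thm:all-q}
If $q$ is not a root of unity, then $\ff$ has an orthogonal factorization into lines $\BK[b_\xi]$, $\xi\in\Xi$, with each $b_\xi$ homogeneous for the $Q^+$-grading.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:slopes} to $\ff$, with a generic $\zeta\colon Q^+\to\BR$. Each nontrivial factor $\ff^\tau$ is graded by a ray $\BZ_{\ge0}\beta$, and has $p=q^{(\beta,\beta)}$.
If $(\beta,\beta)\ne0$, then Lemma~\ref{lem:ray} applies. It remains to show that $\ff^\tau$ is commutative when $(\beta,\beta)=0$.

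Consider first the algebra over $\BQ(v)$, with an indeterminate $v$ in place of $q$, and let $A$ be its factor of slope $\tau$. Lemma~\ref{lem:anisotropic} gives $A_+=P\oplus A_+^2$, so $A$ is generated by primitive elements, as in~\cite{SV}.
Since the twist is trivial, $A$ is cocommutative. By self-duality, it is commutative.

Now let $\cO$ be the localization of $\BK[v]$ at the ideal $(v-q)$, and let $\ff_\cO$ be the $\cO$-algebra given by the Serre relations. By Proposition~\ref{prop:nondegenerate},
each of its components has the same dimension over $\BK(v)$ and over the residue field $\BK$, so it is free. The form on $\ff_\cO$ takes values in $\cO$.
The intersection of $A\otimes_{\BQ(v)}\BK(v)$ with $\ff_\cO$ is a commutative subalgebra, and a direct summand in each degree. Its reduction at $v=q$ is thus a commutative subalgebra of $\ff^\tau$ with the same graded dimension as $A$.

By Lemma~\ref{lem:slopes} and induction on the height, the graded dimensions of the slope factors are determined by that of the whole algebra.
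So $A$ and $\ff^\tau$ have equal graded dimensions, and the reduction is all of $\ff^\tau$. Hence $\ff^\tau$ is commutative, and Lemma~\ref{lem:ray} applies to it as well.
\end{proof}


\end{document}
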